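# A short proof of Patrick's theorem on resonant drift near relative equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patrick showed that, at a 1:1 group–reduced resonance, a formally stable relative equilibrium with zero angular momentum drifts to first order like a charged particle with a magnetic moment in a monopole field. We give a short, self-contained proof, including his normal forms for arbitrary compact groups and arbitrary momenta. One Lie-series formula gives the normal form, its symmetry and its gauge freedom. The force law follows from conservation of angular momentum.

## 1. Previous results and what is new

Patrick treated nonresonant drift in [P95] and resonant drift in [P99]. The main result of [P99] is announced in its introduction and made precise in the Summary of §3.2 and in §4.2. It rests on two normal forms, one for the linearization and one for the Hamiltonian. The theorem below contains the main result and both normal forms.

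Patrick's proof has five stages:

1. Take the Jordan decomposition of the linearization. Construct a splitting of the tangent space invariant under the semisimple part, using a result on invariant Lagrangian complements adapted from [P95].
2. Analyse the blocks of the nilpotent part and localize them to the resonant subspaces.
3. Extend the splitting to a chart by the equivariant isotropic embedding theorem.
4. Find the gauge freedom by recomputing the blocks for other splittings.
5. Push the drift vector field through a quotient map and convert it to a second-order system.

I know of no other proof of the whole theorem, but several later works are related. The Marle–Guillemin–Sternberg coordinates [Ma, GS] are used for the equations near a relative equilibrium in [RWL], and for bifurcations near zero momentum in [Mon]. Hamiltonian Birkhoff normal forms near relative equilibria are studied in [SS, LZ]. For general equivariant vector fields, the removal of nonresonant terms from the equation on the group appears in [FT, LM].

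**What is new** is a proof that needs no adapted splitting. We start from a chart chosen without reference to the Hamiltonian. Modulo cubic terms, the terms to be normalized form a two-step nilpotent Lie algebra, so their Lie series terminates. The resulting formula (8) replaces stages 1 and 2, and the same formula produces the gauge transformations. The Jordan decomposition is then read off. Stage 5 is replaced by differentiating one conserved vector.

We do not assume the isotropic embedding theorem, the Marle–Guillemin–Sternberg theorem, or any result of [P95, P99]. The tools are classical: the Moser–Weinstein deformation argument [Mos, W], which is written out below, Lie series, and Poincaré's conserved vector for the monopole [Po].

The proof also corrects the gyromagnetic ratio printed in [P99] and shows that the special gauge imposed there is unnecessary (§4). As in [P99], the particle equations are exact for the Hamiltonian truncated at second order. No long-time error estimate is asserted.

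## 2. Statement

A compact Lie group $G$ acts freely and symplectically on $(P,\omega)$ with equivariant momentum map $J$, and $H$ is a smooth invariant Hamiltonian. We identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Our conventions are $\iota_{X_f}\omega=df$, $\{f,\chi\}=df(X_\chi)$ and $J_\eta=\langle J,\eta\rangle$.

Let $p$ be a relative equilibrium with generator $\xi$, that is, a critical point of $H_\xi=H-J_\xi$. Put
$$\mu=J(p),\qquad K=G_\mu,\qquad \mathfrak b=\mathfrak k^\perp,\qquad \Xi=-\operatorname{ad}_\xi .$$
Conservation of $J$ gives $\xi\in\mathfrak k$, so the skew operator $\Xi$ preserves $\mathfrak k$ and $\mathfrak b$.

Let $W=\ker dJ(p)/\mathfrak kp$ be the tangent space of the reduced space. Let $h_W$ be the quadratic form induced on $W$ by $\frac12d^2H_\xi(p)$, and let $R=X_{h_W}$ be the reduced linearization. We assume *formal stability*: $h_W$ is definite. Thus $R$ is invertible, and is skew for the Euclidean norm $|h_W|^{1/2}$.

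Let $\mathcal O$ be the coadjoint orbit of $\mu$, with the symplectic form for which the inclusion is a momentum map. Put $h_{\mathcal O}(o)=-\langle o-\mu,\xi\rangle$. The model space is
$$Y=T^*K\times W\times\mathcal O=\{(g,\nu,w,o)\},\qquad p_0=(1,0,0,\mu).$$
Here $T^*K=K\times\mathfrak k$ is left trivialized, and $K$ acts on $g$ alone, by left translation. For an invariant function $f(\nu,w,o)$, Hamilton's equations on the first factor are
$$g^{-1}\dot g=\nabla_\nu f,\qquad \dot\nu=[\nu,\nabla_\nu f].\tag{1}$$
We write $O_3$ for an invariant function that vanishes on $Kp_0$ together with its first and second derivatives.

A *chart* is a $K$-equivariant symplectomorphism from a neighbourhood of $Kp_0$ onto a neighbourhood of $Kp$, taking $p_0$ to $p$, whose derivative at $p_0$

- sends each $w\in W$ to a representative of $w$ in $\ker dJ(p)$, and
- sends $[\beta,\mu]\in T_\mu\mathcal O$ to $\beta p$, for each $\beta\in\mathfrak b$.

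**Theorem.**

**(a) Normal form.** There is a chart in which $H=H(p)+h_0+h_N+O_3$, where
$$h_0=\langle\nu,\xi\rangle+h_W(w)+h_{\mathcal O}(o),\qquad h_N=\langle\nu,Cw\rangle+\tfrac12\langle\nu,D\nu\rangle,$$
and $\{h_N,h_0\}=0$. Here $C:W\to\mathfrak k$ is linear and $D:\mathfrak k\to\mathfrak k$ is symmetric. The commutation relation is equivalent to
$$CR=\Xi C,\qquad D\Xi=\Xi D.\tag{2}$$
We call such a chart *normal*, and we call $h_N$ the *drift Hamiltonian*.

**(b) Linearization.** In a normal chart, the linearization of $X_{H_\xi}$ at $p$ acts on $\mathfrak k\oplus\mathfrak k\oplus W\oplus T_\mu\mathcal O$. Its semisimple and nilpotent parts are
$$S(\eta,\nu,w,\rho)=(\Xi\eta,\Xi\nu,Rw,\Xi\rho),\qquad N(\eta,\nu,w,\rho)=(Cw+D\nu,\,0,\,C^\dagger\nu,\,0),$$
where $\omega_W(C^\dagger\nu,w)=\langle\nu,Cw\rangle$. Moreover $N^3=0$ and $h_N(v)=\frac12\omega(Nv,v)$. The map $C$ is the same in all normal charts. So is the restriction of $\langle\nu,D\nu\rangle$ to $(\operatorname{im}C)^\perp$.

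**(c) 1:1 resonance.** Suppose $R$ and $\Xi|_{\mathfrak k}$ have exactly one pair $\pm i\lambda$ of common eigenvalues, simple for both. Write $W=W^0\oplus W^1$ and $\mathfrak k=\mathfrak k^0\oplus\mathfrak k^1$, where $W^1,\mathfrak k^1$ are the resonant planes and $W^0,\mathfrak k^0$ are their spectral complements. There are canonical coordinates $(x_1,x_2)$ on $W^1$ and orthonormal coordinates $(\pi_1,\pi_2)$ on $\mathfrak k^1$ such that
$$h_N=q(\nu^0)+\tfrac12I_1(\pi_1^2+\pi_2^2)+\kappa(\pi_1x_1+\pi_2x_2),\qquad\kappa\ge0,\tag{3}$$
with $q$ a quadratic form on $\mathfrak k^0$. This function is invariant under simultaneous rotation of the two planes, and under the action of the torus $\overline{\exp\mathbb R\xi}$ on $\nu^0$.

The constant $\kappa$ and the form $q$ do not depend on the normal chart. If $\kappa\ne0$, then $I_1$ can be given any real value. This is the *gauge freedom*.

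**(d) The particle.** Suppose in addition that $G=SO(3)\times(S^1)^n$, with $\mathfrak{so}(3)=\mathbb R^3$ as usual, and that the $SO(3)$ component of $\mu$ is zero. Reduction by $(S^1)^n$ turns (3), up to a constant, into
$$h=\tfrac12I_1(\pi_1^2+\pi_2^2)+\tfrac12I_2\pi_3^2+\kappa\,\pi\cdot x+a\pi_3\tag{4}$$
on $T^*SO(3)\times\mathbb R^2=\{(A,\pi,x)\}$, where $x=(x_1,x_2,0)$. Let $\mathbf k=(0,0,1)$, and let $y=A\mathbf k\in S^2$ be the drifting rotation axis. In any normal chart with $I_1\ne0$, define
$$m=1/I_1,\qquad s=m^2\kappa^2,\qquad e=s-\pi_3,$$
$$L=-m\kappa Ax,\qquad \Gamma=-(m\kappa^2+I_2\pi_3+a),\qquad \mathbf m=\Gamma L.$$
Let $B(r)=r/|r|^3$ be the monopole field, and let $\nabla/dt$ be the covariant derivative on $S^2$. Along the flow of $h_0+h_N$,
$$m\frac{\nabla\dot y}{dt}=e\,\dot y\times B+\operatorname{grad}(\mathbf m\cdot B),\qquad \frac{\nabla L}{dt}=\mathbf m\times B-s\dot y,\qquad \dot e=-L\cdot\dot y.\tag{5}$$
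The fields are evaluated at $r=y$, and the gradient is taken with $\mathbf m$ fixed. The quantity $|L|^2-2se$ is conserved.

Thus $y$ moves as a particle with mass $m$, charge $e$, spin $L$ and magnetic moment $\mathbf m$. The term $-s\dot y$ is Patrick's "inductive term". The conservation law expresses the exchange between charge and magnetic moment.

If $\kappa\ne0$, part (c) lets us take $m>0$. The only case in which we cannot arrange $I_1\ne0$ is $\kappa=I_1=0$, and then $y$ is at rest by (1) and (4).

## 3. Proof

### Step 1. Charts exist

This standard step does not involve $H$. We have
$$\ker dJ(p)=(\mathfrak gp)^\omega,\qquad \omega(\eta p,\zeta p)=\langle\mu,[\eta,\zeta]\rangle.$$
So $\mathfrak kp$ is the null space of $\omega$ on both $\mathfrak gp$ and $\ker dJ(p)$, and $\mathfrak bp\cong T_\mu\mathcal O$ symplectically.

Realize $W$ as any complement of $\mathfrak kp$ in $\ker dJ(p)$. Then $(W\oplus\mathfrak bp)^\omega$ is symplectic, has dimension $2\dim\mathfrak k$, and contains the isotropic space $\mathfrak kp$. Extend a basis of $\mathfrak kp$ to a symplectic basis of this space. This gives a linear symplectomorphism $\ell:T_{p_0}Y\to T_pP$ with the two properties required of a chart, and with $\ell(\eta p_0)=\eta p$ for $\eta\in\mathfrak k$.

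Let $u$ be local coordinates on $\mathfrak k\times W\times\mathcal O$ centred at $(0,0,\mu)$. Choose any smooth map $u\mapsto\sigma(u)\in P$ with $\sigma(0)=p$ whose derivative at $0$ is the restriction of $\ell$. Since $K$ is compact and acts freely, $\Psi(g,u)=g\sigma(u)$ is an equivariant diffeomorphism near $Kp_0$. The invariant closed form $\tau=\Psi^*\omega-\omega_Y$ vanishes at $p_0$, hence at every point of $Kp_0$.

Put $r_t(g,u)=(g,tu)$. The homotopy formula gives an invariant primitive of $\tau$,
$$\theta=\int_0^1t^{-1}r_t^*(\iota_{u\cdot\partial_u}\tau)\,dt=O(|u|^2).$$
Near $Kp_0$, define $Z_t$ by $\iota_{Z_t}(\omega_Y+t\tau)=-\theta$. This field is invariant and $O(|u|^2)$. Its flow $\psi_t$ therefore exists near $Kp_0$ for $0\le t\le1$, is equivariant, and fixes $p_0$ with derivative the identity. Since $\frac d{dt}\psi_t^*(\omega_Y+t\tau)=0$, the map $\Psi\circ\psi_1$ is a chart.

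### Step 2. Taylor expansion in an arbitrary chart

Let $\mathcal M$ be the space of mixed forms $\langle\nu,Cw\rangle$, and let $\mathcal Q$ be the space of quadratic forms in $\nu$. We claim that in every chart
$$H=H(p)+h_0+F+O_3\qquad\text{with }F\in\mathcal M\oplus\mathcal Q.\tag{6}$$

In a chart, $J_\xi=\langle\mu+\operatorname{Ad}_g\nu,\xi\rangle$, because both sides generate the same vector field and agree on $Kp_0$. Since $H$ is independent of $g$, we may set $g=1$, where $H=H_\xi+\langle\mu+\nu,\xi\rangle$. It remains to find the quadratic part of $H_\xi$ at its critical point.

On $W$ this is $h_W$, by definition. On $\mathfrak bp$ it is the quadratic part of $h_{\mathcal O}$, because
$$H_\xi(\gamma p)=H_\xi(p)+h_{\mathcal O}(\operatorname{Ad}_\gamma\mu)\qquad(\gamma\in G).$$
For $\beta\in\mathfrak b$, differentiating the identity $dH_\xi(\beta_P)=-J_{[\xi,\beta]}$ at $p$ gives
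$$d^2H_\xi(\beta p,v)=-\omega([\xi,\beta]p,v).$$
This vanishes when $v$ lies in the $\nu$ or $w$ directions, since these are $\omega$-orthogonal to $\mathfrak bp$. The only remaining quadratic terms are of type $\nu w$ and $\nu\nu$, which proves (6).

### Step 3. The Lie-series formula and part (a)

By (1), the flow of $h_0$ acts on $(\nu,w)$ by the orthogonal maps $(e^{t\Xi},e^{tR})$. Hence the operator $\delta=\{\,\cdot\,,h_0\}$ preserves $\mathcal M$ and $\mathcal Q$ and generates a bounded group on each. It is therefore semisimple, and
$$\text{each of }\mathcal M,\ \mathcal Q\text{ is the direct sum of the kernel and the image of }\delta.\tag{7}$$
Explicitly, $\delta$ acts by $C\mapsto CR-\Xi C$ and $D\mapsto D\Xi-\Xi D$. Its kernel is thus described by (2).

Let $\chi\in\mathcal M\oplus\mathcal Q$. Its Hamiltonian flow is equivariant. On $\{\nu=0\}$ this flow changes only $g$, and on $\{\nu=0,\ w=0\}$ it is the identity. So its time-one map $\phi_\chi$ is defined near $Kp_0$, and composing a chart with $\phi_\chi$ gives another chart. On the finite-dimensional space of invariant functions modulo $O_3$, composition with $\phi_\chi$ is the exponential of $\{\,\cdot\,,\chi\}$.

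For $F\in\mathcal M\oplus\mathcal Q$, equation (1) gives
$$\{F,\chi\}=\langle\nabla_\nu F,[\nu,\nabla_\nu\chi]\rangle+\{F,\chi\}_W,$$
where the last bracket is taken in $w$ alone. The first term is cubic. The second lies in $\mathcal Q$, and it vanishes if either argument lies in $\mathcal Q$. Since $\{h_0,\chi\}=-\delta\chi$, the exponential series terminates:
$$\boxed{(h_0+F)\circ\phi_\chi=h_0+F-\delta\chi+\{F-\tfrac12\delta\chi,\ \chi\}_W+O_3.}\tag{8}$$

Start from (6). By (7), choose $\chi\in\mathcal M$ so that the $\mathcal M$-component of $F-\delta\chi$ lies in $\ker\delta$. The bracket in (8) affects only the $\mathcal Q$-component. Now repeat with $\chi\in\mathcal Q$. This time the bracket vanishes, so we can move the $\mathcal Q$-component into $\ker\delta$ without changing the $\mathcal M$-component. The resulting $F$ is $h_N$. This proves (a).

### Step 4. Part (b)

Write $g=\exp\eta$ and linearize $X_{H_\xi}=X_H-\xi_P$ using (1). The result is
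$$\dot\eta=\Xi\eta+Cw+D\nu,\qquad\dot\nu=\Xi\nu,\qquad\dot w=Rw+C^\dagger\nu,\qquad\dot\rho=\Xi\rho.$$
This is $S+N$. The operator $S$ is semisimple because $\Xi$ and $R$ are skew, and $N^3=0$ by inspection. They commute by (2) and its transpose $RC^\dagger=C^\dagger\Xi$. So $S+N$ is the Jordan decomposition. Also
$$\omega(Nv,v)=\langle\nu,Cw+D\nu\rangle+\omega_W(C^\dagger\nu,w)=2h_N(v).$$
In particular $h_N$, as a function on $T_pP$, does not depend on the normal chart.

Two charts give the same linear coordinate $\nu$ on $T_pP$, because $\langle\nu,\zeta\rangle=\omega(\zeta p,v)$ for $\zeta\in\mathfrak k$. By the definition of a chart, they give the same coordinate $w$ on $\{\nu=0\}=\ker dJ(p)\oplus\mathfrak bp$. Hence $w'=w+E\nu$ for some linear map $E$. This substitution changes the expression for $h_N$ only by $\langle\nu,CE\nu\rangle$. That term is independent of $w$ and vanishes for $\nu\perp\operatorname{im}C$. This proves (b).

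### Step 5. Part (c)

The splitting of $\mathfrak k$ is orthogonal. The splitting of $W$ is orthogonal for $h_W(w)=\frac12\omega_W(Rw,w)$, and hence for $\omega_W$. By (2), the maps $C$ and $D$ carry each eigenspace into the eigenspace with the same eigenvalue. Therefore $CW^0=0$, $CW^1\subset\mathfrak k^1$, and $D$ preserves $\mathfrak k^0$ and $\mathfrak k^1$.

Give $\lambda$ the sign of $h_W$; the two signs are Patrick's "$+$" and "$-$" types. Choose canonical coordinates on $W^1$ in which $h_W=\frac\lambda2(x_1^2+x_2^2)$. Then $R$ multiplies $x_1+ix_2$ by $-i\lambda$. Choose orthonormal coordinates on $\mathfrak k^1$ in which $\Xi$ multiplies $\pi_1+i\pi_2$ by $-i\lambda$.

Now (2) says that $C$ and $D$ are complex linear on these planes. So $C$ is a complex number, which a rotation of $x$ makes equal to some $\kappa\ge0$. Since $D$ is also symmetric, it is a real number $I_1$. This gives (3). Its rotational symmetry is evident, and its torus symmetry follows from $D\Xi=\Xi D$.

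By (b), $\kappa$ and $q$ do not depend on the normal chart. The function $\chi=t(\pi_1x_2-\pi_2x_1)$ satisfies $\delta\chi=0$, so (8) adds
$$\{h_N,\chi\}_W=t\kappa(\pi_1^2+\pi_2^2)$$
to $h_N$. Thus $t\in\mathbb R$ acts by $I_1\mapsto I_1+2t\kappa$. This proves (c).

### Step 6. Part (d)

Here $K=G$ and $\mathcal O$ is a point. Complete the chosen basis of $\mathfrak k^1\subset\mathbb R^3$ to a positively oriented orthonormal basis with third vector $\mathbf k$. The $SO(3)$ component of $\xi$ is then $\lambda\mathbf k$. Fixing the conserved torus momenta turns $q$ into $\frac12I_2\pi_3^2+a\pi_3$ plus a constant. This gives (4).

The part of $h_0$ involving $(A,\pi,x)$ is $\lambda j$, where $j=\pi_3+\frac12|x|^2$. The function $j$ generates the circle action
$$(A,\pi,x)\mapsto(AU,\,U^{-1}\pi,\,U^{-1}x),\qquad U\text{ a rotation about }\mathbf k.$$
This action fixes $h$, $y$, $L$ and $\pi_3$. So $j$ is conserved, and the motion of $y,L,\pi_3$ may be computed from $h$ alone. In particular, $|L|^2-2se=2s(j-s)$ is constant.

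Hamilton's equations for $h$ are
$$\dot Av=A(\Omega\times v)\quad(v\in\mathbb R^3),\qquad\dot\pi=\pi\times\Omega,\qquad\dot x=\kappa\,\pi\times\mathbf k,$$
where $\Omega=\nabla_\pi h$. Hence $\mathbf J=A\pi$ is constant. Let $\alpha=\mathbf J-\pi_3y$ be its component tangent to the sphere at $y$. The vector $L$ is also tangent, and
$$A\Omega=(\alpha-L)/m+(I_2\pi_3+a)\,y.$$
From $\dot y=A\Omega\times y$ we get $m\dot y=(\alpha-L)\times y$. Equivalently,
$$\mathbf J=m\,y\times\dot y+L+(s-e)\,y.\tag{9}$$
This is Poincaré's conserved vector with a spin term added.

Next, $\dot L=A\Omega\times L-m\kappa^2\,\alpha\times y$. Take tangential parts and use $\alpha\times y=L\times y+m\dot y$:
$$\frac{\nabla L}{dt}=(I_2\pi_3+a)\,y\times L-m\kappa^2(L\times y+m\dot y)=\mathbf m\times y-s\dot y.$$
Since $B(y)=y$, this is the second equation of (5).

Finally, differentiate (9). The normal component gives $\dot e=\dot L\cdot y=-L\cdot\dot y$, which is the third equation. In the tangential component the terms $s\dot y$ cancel, leaving
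$$m\,y\times\ddot y=e\dot y+y\times\mathbf m.$$
Taking the cross product with $y$ on the right gives
$$m\frac{\nabla\dot y}{dt}=e\,\dot y\times y+\mathbf m.$$
At $r=y$ we have $\operatorname{grad}(\mathbf m\cdot B)=\mathbf m-3(\mathbf m\cdot y)y=\mathbf m$. This gives the first equation of (5) and completes the proof. ∎

## 4. Comparison with the formulas of [P99]

**The normal forms.** Patrick's $N^{21}_{p_e}$, $N^{13}_{p_e}$, $N^{23}_{p_e}$ and $H_{\rm nil}$ are our $C$, $C^\dagger$, $D$ and $h_N$. His $H_{\rm rsd}$ is $h_{\mathcal O}$ up to a constant, and his remainder is $O_3$. His $H_{\rm drift}$ is $\langle\nu,\xi\rangle+h_N$ in §3, and he drops the first term in §4. His resonance hypothesis, with the resonant plane in $\mathfrak g_\mu$ as in his §3.1, implies that of (c). If there is no resonance on $\mathfrak k$, then (2) gives $C=0$, which is the decoupling found in [P95].

**The particle equations.** Let $\kappa\ne0$ and $z=Ax$. By (9), the variables $(y,\dot y,z)$ identify each reduced space of the circle action with $TS^2\oplus TS^2$. Substituting $L=-\kappa z/I_1$ in (5), and writing $b=\kappa^2/I_1+I_2\pi_3+a$, gives
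$$\frac{\nabla\dot y}{dt}=\frac{I_1^2\pi_3-\kappa^2}{I_1}\,y\times\dot y+\kappa b\,z,\qquad\frac{\nabla z}{dt}=\frac{\kappa}{I_1}\dot y+b\,y\times z.$$
These are exactly the reduced equations of [P99, §4.2]. His mass, spin and inductive term are ours. His charge $Q/c$ is $-e$, because he writes the Lorentz force with $B\times\dot y$.

**The gyromagnetic ratio.** The arXiv text of [P99] uses $B=y$, prints $\Gamma=I_1^2b/\kappa^2$, and chooses the gauge $I_1=\kappa^2/3$ to reconcile the force with the torque. However, multiplying the second equation above by $-\kappa/I_1$ gives the torque $-bL\times y$, so $\Gamma=-b$. With the divergence-free field $r/|r|^3$, this same value gives the force in every gauge with $I_1\ne0$, including his.

**The energy balance.** Completing the square in (4) gives
$$h=\tfrac m2|\dot y|^2+E_{\rm int}-m\kappa^2j,\qquad E_{\rm int}=\tfrac12I_2\pi_3^2+(m\kappa^2+a)\pi_3.$$
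By (5), $\dot E_{\rm int}=\Gamma\dot e=-\mathbf m\cdot\dot y$. So the internal energy supplies exactly the work done by the dipole force, as Patrick observes.

## References

- [FT] B. Fiedler and D. Turaev, Normal forms, resonances, and meandering tip motions near relative equilibria of Euclidean group actions, *Arch. Rational Mech. Anal.* 145 (1998), 129–159.
- [GS] V. Guillemin and S. Sternberg, A normal form for the moment map, in *Differential Geometric Methods in Mathematical Physics*, Reidel, 1984.
- [LM] J. S. W. Lamb and I. Melbourne, Normal form theory for relative equilibria and relative periodic solutions, *Trans. Amer. Math. Soc.* 359 (2007), 4537–4556.
- [LZ] J. Lamas and L. Zhao, Birkhoff normal forms, Dirac brackets and symplectic reduction, arXiv:2603.18648.
- [Ma] C.-M. Marle, Modèle d'action hamiltonienne d'un groupe de Lie sur une variété symplectique, *Rend. Sem. Mat. Univ. Politec. Torino* 43 (1985), 227–251.
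- [Mon] J. Montaldi, Bifurcations of relative equilibria near zero momentum in Hamiltonian systems with spherical symmetry, arXiv:1311.2247.
- [Mos] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965), 286–294.
- [P95] G. W. Patrick, Relative equilibria of Hamiltonian systems with symmetry: linearization, smoothness, and drift, *J. Nonlinear Sci.* 5 (1995), 373–418.
- [P99] G. W. Patrick, Dynamics near relative equilibria: nongeneric momenta at a 1:1 group-reduced resonance, *Math. Z.* 232 (1999), 747–788; arXiv:math/9904078.
- [Po] H. Poincaré, Remarques sur une expérience de M. Birkeland, *C. R. Acad. Sci. Paris* 123 (1896), 530–533.
- [RWL] M. Roberts, C. Wulff and J. S. W. Lamb, Hamiltonian systems near relative equilibria, *J. Differential Equations* 179 (2002), 562–604.
- [SS] T. Schmah and C. Stoica, Normal forms for Lie symmetric cotangent bundle systems with free and proper actions, arXiv:1311.7447.
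- [W] A. Weinstein, Symplectic manifolds and their Lagrangian submanifolds, *Adv. Math.* 6 (1971), 329–346.
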